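\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=3cm]{geometry}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\M}{\mathcal M}
\newcommand{\Hs}{\mathscr H}
\newcommand{\K}{\mathscr K}
\newcommand{\Rs}{\mathscr R}
\newcommand{\Ls}{\mathscr L}
\newcommand{\Bs}{\mathscr B}
\newcommand{\F}{\mathcal F}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fL}{\mathfrak L}
\newcommand{\h}{\mathfrak h}
\newcommand{\W}{\mathbb W}
\newcommand{\X}{\mathbb X}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sS}{\mathsf S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Asymptotic Completeness in Wedge-Local Quantum Field Theories\\ with Arbitrary Mass Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

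\begin{document}
\maketitle

\begin{abstract}
Duell and Dybalski showed that the Buchholz--Lechner--Summers deformation of a wedge-local theory multiplies the ordered wave operators by an explicit phase, and hence preserves asymptotic completeness. They assumed an isolated mass shell and wedge duality. We remove both assumptions: in every wedge-local theory, in any dimension, the existence, the range and the completeness of the wave operators are invariant under the deformation. We also prove asymptotic completeness for wedge-local models on twisted Fock spaces with an arbitrary braided twist. The one-particle space of such a model accounts for all states if and only if the twist is unitary. Otherwise the remaining states are built from clusters which travel as single objects. In particular, the massless Grosse--Lechner models in dimension $d\geq3$ are interacting and asymptotically complete.
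\end{abstract}

\tableofcontents

\section{Introduction}

A quantum field theory is asymptotically complete if each of its states resolves into freely moving constituents at early and at late times. For interacting relativistic models this was first proved by Lechner \cite{Le08}, in two dimensions. The first examples in higher dimensions are wedge-local and are due to Duell and Dybalski \cite{DD23}. They applied the ordered scattering theory of \cite{Du18} to the warped convolutions of Buchholz, Lechner and Summers (BLS) \cite{BLS11}, and found that the wave operators of the deformed and the initial theory are related by
\begin{equation}\label{eq:main}
 \W_Q^\pm=\W_0^\pm S_Q,\qquad S_Q=\prod_{i<j}e^{iP_i\cdot QP_j}.
\end{equation}
Stability of asymptotic completeness follows, and with it the completeness of the massive Grosse--Lechner models \cite{GL07}. The proof requires an isolated mass shell and wedge duality. A massless counterpart was known in two dimensions \cite{DT11}, where there is no dispersion. Massless theories in higher dimensions, and factorizing models other than BLS deformations, are the two directions left open in the conclusions of \cite{DD23}.

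We treat both, and obtain the following results.

\begin{enumerate}[(A)]
\item Formula \eqref{eq:main}, including the equality of domains, holds for \emph{every} wedge-local theory in dimension $d\ge2$ (Theorem~\ref{thm:main}). No mass gap, spectral regularity, decay of correlations or duality is assumed. Hence asymptotic completeness is always stable (Theorem~\ref{thm:ac}). This contains the deformation theorems of \cite{DD23} and \cite{DT11}, and it applies to all local theories of massless bosons in four dimensions.
\item Wedge-local models on twisted Fock spaces \cite{BS94,CL23} are asymptotically complete, for any braided twist $T$ and any mass spectrum, massless quanta in $d\geq 3$ included (Theorem~\ref{thm:fock}). The asymptotic constituents are the original particles exactly when $T^2=1$. For other twists, such as that of the free product of two free fields, the particle states are incomplete, as observed for free products in \cite{LTU19}. We identify all the missing states. They arise from clusters of particles with continuous total mass, which propagate with a single velocity.
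\end{enumerate}

Let us describe the method. Without a mass gap, the growing norms of Haag--Ruelle operators can no longer be offset by rapid decay. We use instead uniformly bounded operators $a_t$, localized to the right of an observer of velocity $v$ at time $t$, with $a_t\Omega\to\Psi$. Such operators exist precisely when $\Psi$ eventually looks like the vacuum to the left of the observer. The equivalence of these two descriptions is what drives (A). Warping carries approximants of the initial theory to approximants of the deformed one. This step cannot simply be reversed, because $-Q$ does not preserve wedge-locality. But warping also carries the \emph{test operators} of the second description, and that gives the opposite inclusion.

For (B), think of a word in $n$ particles as a polygon whose edges are their momenta. The word breaks up asymptotically at the vertices of the concave majorant of this polygon. A normal-ordered expansion, combined with Borchers' theorem, shows that the pieces cannot be seen to separate further.

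Several ingredients are borrowed. The ordering of velocities and the swapping of right and left operators are from \cite{Du18}. The link between vacuum-like states and localized contractions is an approximate version of Licht's strict localization \cite{Li63}, in the spirit of \cite{Uh76}. Gluing analytic functions by locality is the technique of \cite{Fr85}. Normal-ordered expansions and their crossing property go back to \cite{Ar63} and, for factorizing models, \cite{BC15}. The polygon argument is the combinatorics of the Harder--Narasimhan filtration, cf.\ \cite{Re03}.

One limitation should be stated at the outset. We do not prove that scattering states converge in every gapless theory. Result (A) says that they converge in the deformed theory if and only if they do in the initial one. Convergence itself is established for the models in (B) and in the cases of Proposition~\ref{prop:cases}.

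\section{Preliminaries on Wedge-local Theories and their Scattering States}

\subsection{Borchers Triples}

Let $d\geq2$ and $W=\{x\in\R^d:|x^0|<x^1\}$. The dot denotes the Minkowski product, and $\R^2$ is identified with the $(x^0,x^1)$-plane.

\begin{Def}
A wedge-local theory $(\M,U,\Omega)$ consists of a von Neumann algebra $\M$ on a Hilbert space $\Hs$, a strongly continuous unitary representation $U(x)=e^{ix\cdot P}$ of $\R^d$ and a unit vector $\Omega$, such that
\begin{enumerate}[(B1)]
\item the spectrum of $P$ lies in the closed forward cone $\bar V^+$, and the invariant vectors are the multiples of $\Omega$;
\item $\alpha_x(\M):=U(x)\M U(x)^*\subset\M$ for $x\in\overline W$;
\item $\Omega$ is cyclic and separating for $\M$.
\end{enumerate}
\end{Def}

In suitable coordinates, each wedge algebra of a net satisfying the basic axioms (HK1)--(HK6) of \cite{DD23} is of this kind. We use the commutant $\M'$ in place of the algebra of the opposite wedge, so duality plays no role. We write $\omega=\la\Omega,\cdot\,\Omega\ra$.

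By Borchers' theorem \cite{Bo92}, the modular group of $(\M,\Omega)$ satisfies
\begin{equation}\label{eq:borchers}
 \Delta^{is}U(x)\Delta^{-is}=U(\Lambda(-2\pi s)x),
\end{equation}
where $\Lambda(\theta)$ is the boost of rapidity $\theta$ in the $x^1$-direction. Let $v(p)=p^1/p^0$, and let $E[I]$ denote the spectral projections of the velocity $v(P)$ on $\Omega^\perp$. It has no eigenvalue in $(-1,1)$. Indeed, by \eqref{eq:borchers} an eigenvector $\Psi$ would be orthogonal to $\Delta^{is}\Psi$ for all $s\neq0$.

\subsection{Warped Convolutions}

An operator $A$ is \emph{regular} if $x\mapsto\alpha_x(A)$ is smooth in norm. For bounded $A$ and a Schwartz function $g$, the operator $A(g)=\int g(x)\alpha_x(A)\,dx$ is regular. We put $\tilde g(p)=\int g(x)e^{ip\cdot x}dx$.

Let $Q$ be a real matrix which is skew for the Minkowski product. For regular $A$ and $\Phi$ of compact spectral support, the warped convolution is
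\begin{equation}\label{eq:warp}
 A_Q\Phi=\lim_{\epsilon\to0}(2\pi)^{-d}\iint\eta(\epsilon p,\epsilon y)\,e^{-ip\cdot y}\,\alpha_{Qp}(A)U(y)\Phi\;dp\,dy,
\end{equation}
where $\eta$ is any Schwartz function with $\eta(0,0)=1$. We use these facts from \cite[Sec.~2]{BLS11}. The operator $A_Q$ is bounded and regular, and
\[
 A_Q\Omega=A\Omega,\qquad (A_Q)^*=(A^*)_Q,\qquad \alpha_x(A_Q)=\alpha_x(A)_Q,\qquad (A_{-Q})_Q=A.
\]
If $Q$ is \emph{admissible}, that is $Q\bar V^+\subset\overline W$, then $[A_Q,B_{-Q}]=0$ for regular $A\in\M$ and $B\in\M'$. Consequently
\[
 \M_Q:=\{A_Q: A\in\M\text{ regular}\}''
\]
defines a wedge-local theory $(\M_Q,U,\Omega)$, and $B_{-Q}\in\M_Q'$ for regular $B\in\M'$.

\begin{Lem}\label{lem:warp}
Let $Q$ be skew, $A$ bounded and $g$ a Schwartz function.
\begin{enumerate}[(i)]
\item $\|A(g)_Q\|\le C\|A\|\max_{|\beta|\le N}\|\partial^\beta g\|_1$, with $C,N$ independent of $A$ and $g$.
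\item Let $h\in C_c^\infty(\R^d)$ equal $1$ near the spectral support of $\Phi$. Then
\begin{equation}\label{eq:kernel}
 A(g)_Q\Phi=\iint k(x,y)\,\alpha_x(A)U(y)\Phi\;dx\,dy,
\end{equation}
where $k$ is the Schwartz function with $\tilde k(r,q)=\tilde g(r)h(q)e^{ir\cdot Qq}$.
\end{enumerate}
\end{Lem}

\begin{proof}
In \eqref{eq:warp} take $\eta=\eta_1(p)\eta_2(y)$, with $\eta_1=1$ near $0$ and $\tilde\eta_2$ compactly supported. For small $\epsilon$ the $y$-integral vanishes unless $h(p)=1$, so $\eta_1(\epsilon p)$ may be replaced by $h(p)$. The $p$-integral then decays rapidly in $y$. Hence, for regular $B$,
\[
 B_Q\Phi=(2\pi)^{-d}\int dy\,\Big(\int dp\;h(p)e^{-ip\cdot y}\alpha_{Qp}(B)\Big)U(y)\Phi .
\]
Thus $B\mapsto B_Q\Phi$ is continuous on the Fr\'echet space of regular operators. By the closed graph theorem so is $B\mapsto B_Q$, which gives (i). Inserting $B=A(g)$ gives (ii), with $k(x,y)=(2\pi)^{-d}\int h(p)e^{-ip\cdot y}g(x-Qp)\,dp$.
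\end{proof}

\subsection{Scattering States without Spectral Assumptions}

For $t\ge1$ and $|w|<1$ put $\M_t^w=\alpha_{(t,wt)}(\M)$. By (B2),
\begin{equation}\label{eq:incl}
 \alpha_x(\M_t^{w'})\subset\M_t^w\quad\text{if}\quad |x^0|+|x^1|\le(w'-w)t .
\end{equation}
We write $\simeq$ for equality up to terms which vanish in norm as $t\to\infty$. An \emph{interval} is a closed subinterval of $[-1,1]$ of positive length, and $I>I'$ means $\min I>\max I'$.

\begin{Def}
For $v\in[-1,1]$, let $\fR_v$ be the set of norm-bounded families $a=(a_t)$ with $\operatorname{dist}(a_t,\M_t^w)\to0$ for all $w\in(-1,v)$. Let $\fL_v$ be the set of norm-bounded families $b$ with $\operatorname{dist}(b_t,(\M_t^w)')\to0$ for all $w\in(v,1)$.

We write $\Psi\in\Rs_v$ if $a_t\Omega\to\Psi$ for some $a\in\fR_v$, and call $a$ a right approximant of $\Psi$. The space $\Ls_v$ and left approximants are defined in the same way from $\fL_v$. For $I=[\alpha,\beta]$ put $\Hs^+(I)=\Rs_\alpha\cap\Ls_\beta$.
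\end{Def}

The sets $\fR_v$ and $\fL_v$ are $*$-algebras, and they are translation invariant by \eqref{eq:incl}. If $a\in\fR_v$, $b\in\fL_w$ and $w<v$, then $[a_t,b_t]\simeq0$.

Each statement below has a mirror image, obtained from $\M\leftrightarrow\M'$ and $x^1\to-x^1$. It also has an incoming version, with superscript $-$. For the latter one replaces $(t,wt)$ by $(-t,wt)$, the velocity $v(p)$ by $-v(p)$, and the light ray $(1,1)$ by $(-1,1)$. We give the proofs in the outgoing case.

\begin{Lem}\label{lem:char}
For $\Psi\in\Hs$ the following are equivalent.
\begin{enumerate}[(a)]
\item $\Psi\in\Rs_v$.
\item For each $w\in(-1,v)$ there are $A_t\in\M_t^w$ with $A_t\Omega\to\Psi$ and $\limsup_t\|A_t^*A_t\Omega\|<\infty$.
\item For each $w\in(-1,v)$,
\[
 \varepsilon_t^w:=\sup\big\{|\la\Psi,X\Psi\ra-\|\Psi\|^2\omega(X)|:\ X\in(\M_t^w)',\ \|X\|\le1\big\}\longrightarrow0 .
\]
\end{enumerate}
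\end{Lem}

\begin{proof}
Assume $\|\Psi\|=1$ and $v>-1$, the other cases being trivial. Clearly (a) implies (b).

(b)$\Rightarrow$(c). The algebras $\mathcal N_r=\alpha_{(0,-r)}(\M')$ decrease with $r$, and we claim that their intersection is trivial. An element $Z$ of it commutes with all translates of $\M$. Hence $\la Z^*\Omega,U(x)A\Omega\ra=\la A^*\Omega,U(-x)Z\Omega\ra$ for $A\in\M$ and all $x$. The two sides have Fourier transforms supported in opposite cones, so they are constant. By (B3) and (B1), $Z$ is a scalar. Weak compactness of the unit ball now yields
\begin{equation}\label{eq:tail}
 \sup\{|\la\Psi,X\Psi\ra-\omega(X)|:X\in\mathcal N_r,\ \|X\|\le1\}\to0\qquad(r\to\infty).
\end{equation}

Fix $-1<w<w'<v$. Take $A_t\in\M_t^{w'}$ as in (b) and arbitrary contractions $X_t\in(\M_t^w)'$. Put $X_t(s)=\alpha_{-st(1,1)}(X_t)$ and $\delta=(w'-w)/2$. For $s\ge-\delta$ the operator $X_t(s)$ commutes with $\M_t^{w'}$. Therefore
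\begin{align*}
 G_t(s):=\la A_t\Omega,X_t(s)A_t\Omega\ra
 &=\la A_t^*A_t\Omega,e^{-ist(P^0-P^1)}X_t\Omega\ra\\
 &=\la X_t^*\Omega,e^{ist(P^0-P^1)}A_t^*A_t\Omega\ra .
\end{align*}
The last two expressions are holomorphic in the lower and the upper half-plane, respectively. So $G_t$ extends holomorphically to $\C\setminus(-\infty,-\delta]$, with the bound $\|A_t^*A_t\Omega\|$.

For $s\geq1$ we have $X_t(s)\in\mathcal N_{(1-w)t}$, and \eqref{eq:tail} gives $G_t(s)-\omega(X_t)\to0$. By Vitali's theorem the same holds at $s=0$. Since $G_t(0)\simeq\la\Psi,X_t\Psi\ra$, this is (c).

(c)$\Rightarrow$(a). Let $\zeta$ be the vector in the natural cone of $((\M_t^w)',\Omega)$ which induces the same state on $(\M_t^w)'$ as $\Psi$. Then $\|\zeta-\Omega\|^2\le\varepsilon_t^w$ \cite[Thm.~2.5.31]{BR87}. The map $X\zeta\mapsto X\Psi$, $X\in(\M_t^w)'$, extends to a partial isometry $a_t\in\M_t^w$, and $\|a_t\Omega-\Psi\|^2\le\varepsilon_t^w$. Now let $w=w(t)$ increase to $v$ so slowly that $\varepsilon_t^{w(t)}\to0$.
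\end{proof}

By (a), $\Rs_v$ is a translation invariant linear space, and by (c) it is closed. Polarizing (c) we obtain
\begin{equation}\label{eq:cluster}
 \la\Psi,b_t\Psi'\ra\simeq\la\Psi,\Psi'\ra\,\omega(b_t)\qquad(\Psi,\Psi'\in\Rs_v,\ b\in\fL_w,\ w<v).
\end{equation}

To separate the algebra of scattering states from their convergence, let $\Hs_{\rm as}$ be the Banach space of bounded families $(\Phi_t)$ in $\Hs$ modulo null families, with norm $\limsup_t\|\Phi_t\|$. The convergent families form a closed subspace, which we identify with $\Hs$.

\begin{Prop}\label{prop:product}
Let $I_1>\dots>I_n$, $I_k=[\alpha_k,\beta_k]$, and let $\Psi_k\in\Hs^+(I_k)$ have approximants $a_k\in\fR_{\alpha_k}$ and $b_k\in\fL_{\beta_k}$. Then
\begin{equation}\label{eq:swap}
 a_{1,t}\cdots a_{n,t}\Omega\simeq b_{n,t}\cdots b_{1,t}\Omega .
\end{equation}
The class $\X^+(\Psi_1\otimes\dots\otimes\Psi_n)\in\Hs_{\rm as}$ of this family does not depend on the approximants. Scalar products of two such families converge to $\prod_k\la\Psi_k,\Psi_k'\ra$. Hence $\X^+$ extends to a linear isometry on $\bigotimes_k\Hs^+(I_k)$, and
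\begin{equation}\label{eq:rec}
 \X^+(\Psi_1\otimes\Phi)=a_1\,\X^+\Phi,\qquad \X^+U(y)^{\otimes n}=U(y)\,\X^+ .
\end{equation}
\end{Prop}

\begin{proof}
Put $c=b_n\cdots b_2\in\fL_{\beta_2}$. By induction $a_{2,t}\cdots a_{n,t}\Omega\simeq c_t\Omega$. Moreover $a_{1,t}c_t\Omega\simeq c_t\Psi_1\simeq c_tb_{1,t}\Omega$, which proves \eqref{eq:swap}. Its left side does not involve the $b_k$ and its right side does not involve the $a_k$, so the class depends on neither. By \eqref{eq:cluster},
\[
 \la c_t\Psi_1,c_t'\Psi_1'\ra\simeq\la\Psi_1,\Psi_1'\ra\la c_t\Omega,c_t'\Omega\ra ,
\]
and induction gives the scalar products. The relations \eqref{eq:rec} hold on product vectors and extend by continuity.
\end{proof}

The role of the one-particle space is played by the vectors which move with their own velocity $v(P)$.

\begin{Def}
A vector $\Psi\perp\Omega$ is (outgoing) \emph{ballistic} if $E[I]\Psi\in\Hs^+(I)$ for every interval $I$. These vectors form a closed translation invariant subspace $\K^+$, and $\K^-$ is its incoming version.

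For a closed invariant subspace $\K\subset\Omega^\perp$, the ordered Fock space $\Gamma^+(\K)\subset\bigoplus_{n\geq0}\K^{\otimes n}$ is the spectral subspace where $v(P_1)>\dots>v(P_n)$. Here $P_i$ acts on the $i$-th factor. For $\Gamma^-(\K)$ the inequalities are reversed.
\end{Def}

\begin{Prop}\label{prop:fockstr}
The maps of Proposition~\ref{prop:product}, applied to $\Psi_k\in E[I_k]\K^+$, combine to a single linear isometry $\X^+:\Gamma^+(\K^+)\to\Hs_{\rm as}$, with $\Omega$ as the image of the Fock vacuum.
\end{Prop}

\begin{proof}
These product vectors are total. Given two of them, consider the endpoints of their intervals which lie in $(-1,1)$, and remove small open neighbourhoods of these points from $[-1,1]$. There remain intervals $J_1>\dots>J_N$, each of which is contained in or disjoint from any one of the given intervals. Since $v(P)$ has no eigenvalue in $(-1,1)$, we may replace each factor $\Psi_k$ by $\sum_jE[J_j]\Psi_k$ with an arbitrarily small error.

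Expand, and insert $\Omega$, with approximant $1$, in the unoccupied places. All terms are then products over the same list $J_1,\dots,J_N$. As $\K^+\perp\Omega$, Proposition~\ref{prop:product} gives the Fock space scalar product.
\end{proof}

\section{Multi-Particle Scattering in Deformed Theories}

\subsection{Wave Operators}

\begin{Def}
The wave operator $\W^\pm$ is the restriction of $\X^\pm$ to
\[
 D(\W^\pm)=\{\Phi\in\Gamma^\pm(\K^\pm):\X^\pm\Phi\in\Hs\}.
\]
\end{Def}

Thus $\W^\pm$ is an isometry into $\Hs$, defined on the closed subspace of those configurations whose scattering state approximants converge. Objects of the initial and the deformed theory will carry the labels $0$ and $Q$. The unitary $S_Q$ of \eqref{eq:main} is a function of the $P_i$. It therefore preserves tensor products of translation invariant subspaces, and also the ordered Fock spaces.

\begin{Thm}\label{thm:main}
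Let $(\M,U,\Omega)$ be any wedge-local theory and let $Q$ be admissible.
\begin{enumerate}[(i)]
\item $\Hs_Q^\pm(I)=\Hs_0^\pm(I)$ for all intervals $I$. In particular $\K_Q^\pm=\K_0^\pm=:\K^\pm$.
\item $\X_Q^\pm=\X_0^\pm S_Q$ on $\bigotimes_k\Hs^\pm(I_k)$ for $I_1>\dots>I_n$, and on $\Gamma^\pm(\K^\pm)$.
\item $D(\W_Q^\pm)=S_Q^{-1}D(\W_0^\pm)$ and $\W_Q^\pm=\W_0^\pm S_Q$.
\end{enumerate}
\end{Thm}

The first form of (ii) applies to arbitrary groups of excitations with separated velocities. They need not be particles, or even ballistic.

\subsection{Proof of the Deformation Formula}

\begin{Lem}\label{lem:transport}
Let $g$ be a Schwartz function. If $a\in\fR_v^0$, then $(a_t(g))\in\fR_v^0$ and $(a_t(g)_Q)\in\fR_v^Q$. If $b\in\fL_v^0$, then $(b_t(g)_{-Q})\in\fL_v^Q$.
\end{Lem}

\begin{proof}
Fix $-1<w<w'<v$. By Lemma~\ref{lem:warp}(i) the families are bounded, and we may assume that $g$ has compact support and $a_t\in\M_t^{w'}$. For large $t$, \eqref{eq:incl} shows that $a_t(g)$ is a regular element of $\M_t^w$. Warping commutes with translations, so $a_t(g)_Q\in(\M_Q)_t^w$. For $b$ one argues in the same way, using $B_{-Q}\in\M_Q'$.
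\end{proof}

\begin{Lem}\label{lem:equal}
$\Rs_v^Q=\Rs_v^0$ and $\Ls_v^Q=\Ls_v^0$.
\end{Lem}

\begin{proof}
All four spaces are closed and translation invariant, so it suffices to consider a unit vector $\Psi$ with compact spectral support $K$. Choose $\tilde g\in C_c^\infty$ equal to $1$ near $K\cup(K-K)$.

If $\Psi\in\Rs_v^0$ has the approximant $a$, then $a_t(g)_Q\Omega=\tilde g(P)a_t\Omega\to\Psi$. By Lemma~\ref{lem:transport}, $\Psi\in\Rs_v^Q$.

Conversely, let $\Psi\in\Rs_v^Q$. We verify Lemma~\ref{lem:char}(c) in the initial theory. Let $-1<w<v$, and let $X_t\in(\M_t^w)'$ be contractions. Put $Y_t=X_t(g)_{-Q}$. Then $Y\in\fL_w^Q$ and $\omega(Y_t)=\omega(X_t)$. If $\tilde g_1\in C_c^\infty$ equals $1$ on the support of $\tilde g$, then $Y_t=Y_t(g_1)$, and therefore $X_t(g)=Y_t(g_1)_Q$. By \eqref{eq:kernel}, with $g_1$ in place of $g$,
\[
 \la\Psi,X_t\Psi\ra=\la\Psi,X_t(g)\Psi\ra=\iint k(x,y)\,\la U(-x)\Psi,Y_t\,U(y-x)\Psi\ra\,dx\,dy .
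\]
The kernel does not depend on $t$, and all translates of $\Psi$ lie in $\Rs_v^Q$. By \eqref{eq:cluster} in the deformed theory and dominated convergence, the right side is
\[
 \simeq\omega(X_t)\iint k(x,y)\la\Psi,U(y)\Psi\ra\,dx\,dy=\omega(X_t)\la\Psi,\tilde k(0,P)\Psi\ra=\omega(X_t).
\]
Hence $\Psi\in\Rs_v^0$. The proof for $\Ls_v$ is the same, with $\fR\leftrightarrow\fL$ and $Q\leftrightarrow-Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is Lemma~\ref{lem:equal}, and (iii) follows from (ii). By continuity it suffices to prove (ii) on $\Psi_1\otimes\dots\otimes\Psi_n$, where $\Psi_k\in\Hs^+(I_k)$ has compact spectral support. We use induction on $n$, the case $n=1$ being trivial.

Let $\tilde g\in C_c^\infty$ equal $1$ on these supports, and choose right approximants $a_k$ in the initial theory. After smearing them once with $g$, we may assume that $x\mapsto\alpha_x(a_{k,t})$ is Lipschitz uniformly in $t$. By Lemma~\ref{lem:transport}, the operators $c_{k,t}=a_{k,t}(g)_Q$ are right approximants of $\Psi_k$ in the deformed theory. Their energy-momentum transfer lies in the support of $\tilde g$. Hence $\Phi_t=c_{2,t}\cdots c_{n,t}\Omega$ has spectral support in a fixed compact set. By the induction hypothesis, $(\Phi_t)$ represents $\X_0^+\Phi$, where $\Phi=S_Q(\Psi_2\otimes\dots\otimes\Psi_n)$.

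Choose $h=1$ near this compact set and near the total momentum support of $\Phi$. By \eqref{eq:kernel},
\[
 c_{1,t}\Phi_t=\iint k(x,y)\,\alpha_x(a_{1,t})U(y)\Phi_t\,dx\,dy .
\]
The family $\alpha_x(a_{1,t})U(y)\Phi_t$ is bounded and continuous in $(x,y)$, uniformly in $t$. So the integral commutes with the passage to $\Hs_{\rm as}$. By \eqref{eq:rec}, this family has the class $\X_0^+(U(x)\Psi_1\otimes U(y)^{\otimes(n-1)}\Phi)$. Therefore
\begin{align*}
 \X_Q^+(\Psi_1\otimes\dots\otimes\Psi_n)&=\X_0^+\,\tilde k(P_1,P_2+\dots+P_n)(\Psi_1\otimes\Phi)\\
 &=\X_0^+\,e^{iP_1\cdot Q(P_2+\dots+P_n)}(\Psi_1\otimes\Phi)=\X_0^+S_Q(\Psi_1\otimes\dots\otimes\Psi_n).\qedhere
\end{align*}
\end{proof}

\subsection{Scattering Data}

The scattering matrix $\mathbb S=(\W^+)^*\W^-$ is a contraction from $D(\W^-)$ to $D(\W^+)$. Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:smatrix}
 \mathbb S_Q=S_Q^*\,\mathbb S_0\,S_Q .
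\end{equation}
For a net of wedge algebras the theorem applies to each wedge separately, with its own warping matrix. Thus \eqref{eq:smatrix} also holds for different initial and final wedges, with the respective matrices on the right and on the left. The same goes for the wedge-transition maps of \cite{DD23}.

\section{Stability of Asymptotic Completeness}

\begin{Def}
A wedge-local theory is \emph{asymptotically complete} if $\W^\pm$ is defined on all of $\Gamma^\pm(\K^\pm)$ and has range $\Hs$, for both signs. It is \emph{Wigner-complete} if in addition $\K^\pm$ is spanned by eigenvectors of $P\cdot P$.
\end{Def}

Suppose that $\K\subset\K^+$ is a closed invariant subspace with $\Gamma^+(\K)\subset D(\W^+)$ and $\W^+\Gamma^+(\K)=\Hs$. A vector of $\K^+\ominus\K$ is orthogonal to this range by Proposition~\ref{prop:fockstr}. Hence
\begin{equation}\label{eq:max}
 \W^+\Gamma^+(\K)=\Hs\quad\Longrightarrow\quad\K=\K^+ .
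\end{equation}

\begin{Thm}\label{thm:ac}
Let $(\M,U,\Omega)$ be any wedge-local theory, $Q$ admissible, and $\K\subset\K^\pm$ a closed invariant subspace. Then $\W_Q^\pm$ is defined on $\Gamma^\pm(\K)$ if and only if $\W_0^\pm$ is, and the two images of $\Gamma^\pm(\K)$ coincide. In particular, the deformed theory is asymptotically complete, or Wigner-complete, if and only if the initial theory is.
\end{Thm}

\begin{proof}
Combine Theorem~\ref{thm:main} with $S_Q\Gamma^\pm(\K)=\Gamma^\pm(\K)$.
\end{proof}

It remains to connect our wave operators with the established ones, which use operators of growing norm.

\begin{Lem}\label{lem:unbounded}
In Proposition~\ref{prop:product} let $|\alpha_k|<1$. Suppose that $A_{k,t}\in\M_t^{\alpha_k}$ and $A_{k,t}\Omega\to\Psi_k$, and that the vectors $A_{k,t}^*A_{k,t}\Omega$ and $A_{k,t}^*A_{k,t}A_{k+1,t}\cdots A_{n,t}\Omega$ are bounded in $t$. Then $A_{1,t}\cdots A_{n,t}\Omega$ represents $\X^+(\Psi_1\otimes\dots\otimes\Psi_n)$.
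\end{Lem}

\begin{proof}
By induction and \eqref{eq:swap}, $A_{2,t}\cdots A_{n,t}\Omega=c_t\Omega+r_t$. Here $r_t\to0$, and $c_t\in(\M_t^{\alpha_1})'$ is bounded and differs from $b_{n,t}\cdots b_{2,t}$ by a null family. We have $A_{1,t}c_t\Omega\simeq c_t\Psi_1$, which represents the asserted class. The vectors $A_{1,t}^*A_{1,t}r_t$ are bounded by hypothesis, so $\|A_{1,t}r_t\|^2\le\|r_t\|\,\|A_{1,t}^*A_{1,t}r_t\|\to0$.
\end{proof}

\begin{Prop}\label{prop:cases}
In each of the following cases $\K\subset\K^\pm$ and $\Gamma^\pm(\K)\subset D(\W^\pm)$, and $\W^\pm$ yields the scattering states of the cited work.
\begin{enumerate}[(a)]
\item $\K$ belongs to an isolated mass shell, under the assumptions of \cite{Du18,DD23}.
\item $d=2$ and $\K=E[\{-1,1\}]\Hs$, the space of waves of \cite{DT11}.
\item $\M$ is the wedge algebra of a local Poincar\'e covariant net in $d=4$, in a vacuum representation, and $\K$ is its space of massless bosons \cite{Bu77,AD17}.
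\end{enumerate}
\end{Prop}

\begin{proof}
(a) We use \cite[Prop.~8, Lemma~9]{Du18}. For a total set of $\Psi\in E[[\alpha,\beta]]\K$ there are Haag--Ruelle operators $B_t,B_t^\perp$ of polynomially bounded norm with $B_t\Omega=B_t^\perp\Omega=\Psi$. Up to $O(t^{-\infty})$ they lie in $\M_t^\alpha$ and $(\M_t^\beta)'$, respectively. If the auxiliary function is concentrated near the mass shell, then $B_t^*B_t\Omega=B_t^{\perp*}B_t^\perp\Omega=\|\Psi\|^2\Omega$.

Lemma~\ref{lem:char}(b) and its mirror image give $\K\subset\K^+$. Swapping $B_{k+1,t},\dots,B_{n,t}$ as in \eqref{eq:swap}, we find
\[
 B_{k,t}^*B_{k,t}B_{k+1,t}\cdots B_{n,t}\Omega=\|\Psi_k\|^2B_{k+1,t}\cdots B_{n,t}\Omega+O(t^{-\infty}).
\]
The right side converges by the main theorem of \cite{Du18}, and Lemma~\ref{lem:unbounded} applies.

(b) For $A\in\M$, let $a$ be a weak limit point of $\tau^{-1}\int_\tau^{2\tau}\alpha_{(s,s)}(A)\,ds$ as $\tau\to\infty$. Then $a$ lies in every $\M_t^w$, and $a\Omega$ is the component of $A\Omega$ with $P^0=P^1$. So a dense set of right-moving waves has constant approximants in $\fR_1$, and similarly for left-moving waves. Their products are constant in $t$ and are the states of \cite{DT11}.

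(c) The cited works provide self-adjoint operators $\bar A_t\{f\}$, for suitable local $A=A^*$ and real $f\in C^\infty(S^2)$, with three properties. They are localized within distance $o(t)$ of $\{(t,t\mathbf n):\mathbf n\in\operatorname{supp}f\}$. The vectors $\bar A_t\{f\}\Omega$ converge to $f(\mathbf P/|\mathbf P|)E_\K A\Omega$, where the projections $E_\K A\Omega$ are total in $\K$. Finally, all products of these operators converge on $\Omega$ to the products of the free asymptotic fields.

If $n^1\in(\alpha,\beta)$ on $\operatorname{supp}f$, then $\bar A_t\{f\}\in\M_t^\alpha\cap(\M_t^\beta)'$ for large $t$. The directions with $n^1=\pm1$ carry no spectral weight, by rotation covariance. So Lemmas~\ref{lem:char} and \ref{lem:unbounded} apply. Ordered one-particle vectors are orthogonal, so the limit is their Bose product.
\end{proof}

Cases (a) and (b) recover the deformation theorems of \cite{DD23} and \cite{DT11}. By (c), every BLS deformation of a local four-dimensional theory has wave operators for any number of massless bosons, and they obey \eqref{eq:main}.

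\section{Application to Twisted Fock Space Models}

\subsection{The Models and their Asymptotic Completeness}

We follow \cite{BS94,CL23}. The data are as follows.
\begin{enumerate}[(T1)]
\item $U_1$ is a positive energy representation of $\R^d$ on a Hilbert space $\h$, with no spectral weight on $\{p^0=|p^1|\}$. Further, $H\subset\h$ is a standard subspace with $U_1(x)H\subset H$ for $x\in\overline W$.
\item $T$ is a self-adjoint contraction on $\h\otimes\h$ which commutes with $U_1(x)\otimes U_1(x)$ and satisfies $T_1T_2T_1=T_2T_1T_2$.
\end{enumerate}
The spectral condition in (T1) allows all masses, discrete or continuous. Among Poincar\'e covariant representations without invariant vectors, it excludes only massless quanta in $d=2$.

For a permutation $\pi$, let $T_\pi$ be the product of the $T_i$ along a reduced word. The operator $\Sigma_n=\sum_{\pi\in\mathfrak S_n}T_\pi$ is positive \cite{BS94}. Let $\F_n$ be the Hilbert space obtained from $\h^{\otimes n}$ with the form $\la\cdot,\Sigma_n\,\cdot\ra$, and let $\F=\bigoplus_{n\geq0}\F_n$, with the second quantized representation $U$.

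One has $\Sigma_{j+k}=(\Sigma_j\otimes\Sigma_k)R_{j,k}$, where $R_{j,k}$ is a sum of $\binom{j+k}{j}$ operators $T_\pi$. In particular $R_{1,n-1}=\sum_{i=0}^{n-1}T_1\cdots T_i$. Squaring and taking the square root gives $\Sigma_{j+k}\le\binom{j+k}{j}\Sigma_j\otimes\Sigma_k$. Hence the tensor product induces an associative product $\chi\cdot\chi'$, given by bounded maps
\[
 \mu_{j,k}:\F_j\otimes\F_k\to\F_{j+k},
\]
whose adjoints are induced by $R_{j,k}$. We write $\mu$ for the collection of these maps. Operator identities below are understood blockwise with respect to the degree.

Put $a_L^*(f)\chi=f\cdot\chi$, $a_R^*(f)\chi=\chi\cdot f$ and $\phi_{L/R}(f)=a_{L/R}^*(f)+a_{L/R}(f)$. With $H'$ the symplectic complement of $H$, wedge-locality reads:
\begin{enumerate}[(T3)]
\item $[\phi_L(h),\phi_R(h')]=0$ for $h\in H$ and $h'\in H'$.
\end{enumerate}
By \cite{CL23}, this holds whenever $T$ is crossing symmetric and commutes with the modular group of $H\otimes H$. Vectors of finite degree are entire analytic for the fields, so (T3) passes to their exponentials. Thus $\M=\{e^{i\phi_L(h)}:h\in H\}''$ defines a wedge-local theory on $\F$.

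With $F$ the flip, $T=F$ gives free and generalized free Bose fields, and $T=-F$ gives Fermi fields. The factorizing models of \cite{Le08,LS14,AL17} and the deformations of \cite{Le12} correspond to unitary twists. Non-unitary examples are $T=qF$ with $|q|<1$, and the free product of two free fields. For the latter, $T$ flips particles of the same species and vanishes on pairs of different species.

Let $\Bs_n^+$ consist of the $\Psi\in\F_n$ such that, for all $0<j<n$, the vector $\mu_{j,n-j}^*\Psi$ lies in the spectral subspace $\{v(P_1)<v(P_2)\}$ of $\F_j\otimes\F_{n-j}$. Put $\Bs^+=\bigoplus_{n\ge1}\Bs_n^+$, and define $\Bs^-$ with the opposite inequality. Note that $\Bs_1^\pm=\h$. We call the vectors of higher degree \emph{clusters}.

\begin{Thm}\label{thm:fock}
Assume (T1)--(T3).
\begin{enumerate}[(i)]
\item The theory is asymptotically complete. One has $\K^\pm=\Bs^\pm$, and $\W^\pm$ is the restriction to $\Gamma^\pm(\Bs^\pm)$ of the product map $\Psi_1\otimes\dots\otimes\Psi_r\mapsto\Psi_1\cdots\Psi_r$.
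\item $\K^+=\K^-=\h$ if and only if $T^2=1$. If $U_1$ has pure point mass spectrum, this is also equivalent to Wigner-completeness.
\item The part of $\mathbb S$ between the $n$-particle subspaces of $\Gamma^-(\h)$ and $\Gamma^+(\h)$ is $T_{\rho_n}$, where $\rho_n$ is the order-reversing permutation.
\end{enumerate}
\end{Thm}

\subsection{Proof of Completeness}

Let $\sS=J\Delta^{1/2}$ be the Tomita operator of $H$, so that $\sS^*$ is that of $H'$. Relation \eqref{eq:borchers} holds for $\Delta$ and $U_1$ as well \cite{Lo08}. We use it in two ways.

First, suppose that a Borel set $Z$ of momenta $(p_1,\dots,p_n)$ meets each orbit of the boosts of one fixed $p_i$ in finitely many points. Let $E(Z)$ be its spectral projection on $\h^{\otimes n}$, and let $\Delta_i$ act on the $i$-th factor. Then $\int\|E(Z)\Delta_i^{is}\Psi\|^2ds=0$ by Fubini's theorem, so $E(Z)=0$. This applies to the sets where the total mass has a given value, if $n\geq2$. It also shows that, with $p_B=\sum_{i\in B}p_i$,
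\begin{equation}\label{eq:generic}
 v(p_B)\ne v(p_{B'})\quad\text{almost everywhere, for nonempty }B\neq B'.
\end{equation}

Second, we have the following estimate. For $u\in\R^2$ put $\ell_u(p)=u^0p^1-u^1p^0$, and let $\sS_t=J_t\Delta_t^{1/2}$ be the Tomita operator of $U_1(tu)H$.

\begin{Lem}\label{lem:one}
If $f\in\h$ has spectral support in $\{\ell_u>\lambda\}$, there are $\xi_t\to f$ with $\|\sS_t\xi_t\|\le e^{-\pi\lambda t}\|f\|$. If it has spectral support in $\{\ell_u<\lambda\}$, there are $\xi_t\to f$ with $\|\sS_t^*\xi_t\|\le e^{\pi\lambda t}\|f\|$.
\end{Lem}

\begin{proof}
By \eqref{eq:borchers},
\[
 \Delta_t^{is/t}=U_1\big(tu-t\Lambda(-2\pi s/t)u\big)\Delta^{is/t}\longrightarrow e^{-2\pi is\,\ell_u(P)}
\]
strongly. So $K_t=-(2\pi t)^{-1}\log\Delta_t$ tends to $\ell_u(P)$ in the strong resolvent sense. Take $\xi_t=1_{(\lambda,\infty)}(K_t)f$ in the first case and $\xi_t=1_{(-\infty,\lambda)}(K_t)f$ in the second.
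\end{proof}

Put $D(g,f)=[a_L(g),a_R^*(f)]$. It preserves the degree, and on $\F_j$ it sends $\chi$ to $\la g|_1T_1\cdots T_j(\chi\otimes f)$. Condition (T3) says that $D(h,h')=D(h,h')^*$. Extending by sesquilinearity,
\begin{equation}\label{eq:cross}
 D(\xi,f)=D(\sS\xi,\sS^*f)^*\qquad(\xi\in\operatorname{dom}\sS,\ f\in\operatorname{dom}\sS^*).
\end{equation}
By translation invariance the same holds for $\sS_t$. Let $E_1$ be the spectral measure of $(P^0,P^1)$ on $\h$.

\begin{Lem}\label{lem:exch}
$(E_1(C)\otimes1)\,T=T\,(1\otimes E_1(C))$ for Borel sets $C\subset\R^2$. Consequently $T_\pi$ permutes the longitudinal momenta $(p_i^0,p_i^1)$ according to $\pi$.
\end{Lem}

\begin{proof}
Let $g$ and $f$ be spectrally supported in disjoint compact convex sets $C$ and $C'$. Choose $u$ and $\lambda>\lambda'$ such that $\ell_u>\lambda$ on $C$ and $\ell_u<\lambda'$ on $C'$. By Lemma~\ref{lem:one} and \eqref{eq:cross}, $D(g,f)$ is, in each degree, a limit of operators of norm $O(e^{-\pi(\lambda-\lambda')t})$. So it vanishes. In degree one this means $(E_1(C)\otimes1)T(1\otimes E_1(C'))=0$. By covering and regularity this extends to disjoint Borel sets, which gives the identity. Its adjoint gives the corresponding identity for the other factor.
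\end{proof}

For a matrix $Y$ of bounded blocks $Y_{kl}:\F_l\to\F_k$ define $N(Y)=\mu(1\otimes Y)\mu^*$, that is
\begin{equation}\label{eq:normal}
 N(Y)_{kl}=\sum_{j=0}^{\min(k,l)}\mu_{j,k-j}\,(1\otimes Y_{k-j,l-j})\,\mu_{j,l-j}^* .
\end{equation}
The term $j=0$ is $Y_{kl}$. By recursion, each bounded operator $X$ equals $N(X^c)$ for a unique $X^c$. It satisfies $\|X^c_{kl}\|\le C_{kl}\|X\|$ and $X^c_{k0}\Omega=(X\Omega)_k$.

\begin{Lem}\label{lem:normal}
For $X\in\M'$ and $\xi_1,\dots,\xi_l\in\operatorname{dom}\sS$,
\[
 \|X^c_{kl}(\xi_1\cdots\xi_l)\|\le C'_{kl}\,\|X\|\prod_i\|\sS\xi_i\| .
\]
The same holds, with the same constants, for the translates of $\M'$ and $\sS$.
\end{Lem}

\begin{proof}
Put $Y=X^c$. We shall prove
\begin{equation}\label{eq:move}
 \la\xi\cdot\chi,Y\chi'\ra=\la\chi,Y(\sS\xi\cdot\chi')\ra\qquad(\xi\in\operatorname{dom}\sS,\ \chi\in\F_k,\ \chi'\in\F_l).
\end{equation}
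Iteration then gives $\la\chi,Y(\xi_1\cdots\xi_l)\ra=\la\sS\xi_l\cdots\sS\xi_1\cdot\chi,X\Omega\ra$, and the bound follows.

The identity $R_{1,j+k-1}=R_{1,j-1}\otimes1+T_1\cdots T_j(1\otimes R_{1,k-1})$ yields the Leibniz rule
\[
 a_L(g)\,\mu=\mu\,(a_L(g)\otimes1)+\mu\,\mathcal D_g,\qquad \mathcal D_g=\sum_\nu D(g,e_\nu)\otimes a_L(e_\nu),
\]
where $(e_\nu)$ is an orthonormal basis of $\h$. The blocks of $\mathcal D_g$ are bounded, since they are composed of $1\otimes\mu_{1,k-1}^*$ and the bounded map $\chi\otimes f\mapsto D(g,f)\chi$. By associativity, $\mu^*a_L(g)=(a_L(g)\otimes1)\mu^*$. Hence
\[
 [a_L(g),N(Y)]=\mu\,\mathcal D_g(1\otimes Y)\mu^*,\qquad [N(Y),a_L^*(g)]=\mu\,(1\otimes Y)\mathcal D_g^*\,\mu^* .
\]
Now $X$ commutes with $a_L(\xi)+a_L^*(\sS\xi)$, which is a linear combination of fields $\phi_L(h)$ with $h\in H$. Therefore
\begin{equation}\label{eq:Z}
 \sum_{j=0}^{\min(k,l)}\mu_{j,k-j}\,Z^j_{k-j,l-j}\,\mu^*_{j,l-j}=0,
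\end{equation}
where $Z^j_{kl}:\F_j\otimes\F_l\to\F_j\otimes\F_k$ are the blocks of $\mathcal D_\xi(1\otimes Y)-(1\otimes Y)\mathcal D_{\sS\xi}^*$. Relation \eqref{eq:move} states that $Z^0_{kl}=0$ for all $\xi$.

We claim that this implies $Z^j_{kl}=0$ for all $j$. Fix $\chi\in\F_k$ and $\chi'\in\F_l$, and define $f,f'\in\h$ by
\[
 \la e,f\ra=\la e\cdot\chi,Y\chi'\ra,\qquad \la f',e\ra=\la\chi,Y(e\cdot\chi')\ra\qquad(e\in\h).
\]
Then \eqref{eq:move} reads $\la\xi,f\ra=\la f',\sS\xi\ra$ for all $\xi\in\operatorname{dom}\sS$. This means $f\in\operatorname{dom}\sS^*$ and $f'=\sS^*f$. The partial matrix element of $Z^j_{kl}$ between $\chi$ and $\chi'$ is $D(\xi,f)-D(\sS\xi,f')^*$, which vanishes by \eqref{eq:cross}. This proves the claim.

Now \eqref{eq:move} follows from \eqref{eq:Z} by induction on $\min(k,l)$.
\end{proof}

\begin{Lem}\label{lem:act}
Let $\Psi\in\F_n$ satisfy $\mu_{j,n-j}^*\Psi\in\F_j\otimes E[[v,1]]\F_{n-j}$ for $0\le j<n$. Let $-1<w<v$, and let $X_t\in(\M_t^w)'$ be bounded. Then
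\[
 X_t\Psi-\Psi\cdot(X_t\Omega)\to0\quad\text{in each fixed degree}.
\]
In particular $\Psi\in\Rs_v$.
\end{Lem}

\begin{proof}
Take $u=(1,w)$ and $l\geq1$. The space $E[[v,1]]\F_l$ lies in the closed span of the words $f_1\cdots f_l$ in which $f_i$ has spectral support in $\{\ell_u>\lambda_i\}$ and $\sum_i\lambda_i>0$. For such a word choose $\xi_{i,t}\to f_i$ by Lemma~\ref{lem:one}. By Lemma~\ref{lem:normal},
\[
 \|(X_t)^c_{kl}(\xi_{1,t}\cdots\xi_{l,t})\|=O\big(e^{-\pi t\sum_i\lambda_i}\big).
\]
The blocks $(X_t)^c_{kl}$ are bounded uniformly in $t$, so they tend to zero strongly on $E[[v,1]]\F_l$. When \eqref{eq:normal} is applied to $\Psi$, only the term $j=n$ survives, and it equals $\Psi\cdot(X_t\Omega)_{k-n}$. In degree $n$ we obtain $\la\Psi,X_t\Psi\ra\simeq\|\Psi\|^2\omega(X_t)$, which is Lemma~\ref{lem:char}(c).
\end{proof}

Reversing all words exchanges the left and right fields and preserves (T1)--(T3), with $H$ replaced by $H'$ and $x^1$ by $-x^1$. So Lemma~\ref{lem:act} has a mirror image for $\Ls_v$.

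\begin{proof}[Proof of Theorem~\ref{thm:fock}]
\emph{Step 1: $\Bs^+\subset\K^+$.} The space $\Bs_n^+$ is closed and translation invariant. Let $\Psi\in E[[\alpha,\beta]]\Bs_n^+$. The velocity of a sum of two momenta lies between their velocities. So on the spectral support of $\mu^*_{j,n-j}\Psi$, the second factor has velocity at least $\alpha$ and the first has velocity at most $\beta$. Lemma~\ref{lem:act} and its mirror image give $\Psi\in\Hs^+([\alpha,\beta])$.

\emph{Step 2: localization in momentum.} Consider finite sets $A$ of half-open dyadic squares of equal size, with closures in $\{p^0>|p^1|\}\subset\R^2$. For nonempty $B\subset A$, let $I_B$ be the range of $v$ on $\sum_{\sigma\in B}\bar\sigma$. Call $A$ a \emph{cell} if the intervals $I_B$ are pairwise disjoint.

On $\h^{\otimes|A|}$, consider the spectral projection for the event that each square of $A$ contains exactly one longitudinal momentum. By Lemma~\ref{lem:exch} it commutes with all $T_i$. It thus induces a projection $\Pi_A$ on $\F_{|A|}$, whose range we call $\F_A$. We note three facts.
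\begin{enumerate}[(a)]
\item By \eqref{eq:generic} and dominated convergence, $\sum_A\Pi_A\to1$ strongly on $\F_n$ as the mesh tends to zero, the sum running over cells. The same holds on $\F_{n_1}\otimes\dots\otimes\F_{n_r}$ for $\sum\Pi_{A_1}\otimes\dots\otimes\Pi_{A_r}$, summed over partitions of cells.
\item For disjoint $B,C\subset A$ the product $\F_B\otimes\F_C\to\F_{B\cup C}$ is isometric. Indeed, by Lemma~\ref{lem:exch} only permutations in $\mathfrak S_{|B|}\times\mathfrak S_{|C|}$ contribute to the norm.
\item $\mu^*\Pi_A=\sum_{B\subset A}(\Pi_B\otimes\Pi_{A\setminus B})\mu^*$. Hence $\Pi_A\Bs^+=\Bs^+\cap\F_A=:\Bs_A$, and
\begin{equation}\label{eq:split}
 \F_A=\Bs_A\oplus\overline{\operatorname{span}}\,\{\F_B\cdot\F_{A\setminus B}:\ \emptyset\neq B\subsetneq A,\ I_B>I_{A\setminus B}\}.
\end{equation}
\end{enumerate}
An ordered partition $\mathbf A=(A_1,\dots,A_r)$ of a cell is \emph{decreasing} if $I_{A_1}>\dots>I_{A_r}$.

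\emph{Step 3: convergence.} Let $\mathbf A$ be decreasing and $\Psi_i\in\Bs_{A_i}$. We show by induction on $r$ that
\[
 \X^+(\Psi_1\otimes\dots\otimes\Psi_r)=\Psi_1\cdots\Psi_r .
\]
By \eqref{eq:swap}, the left side is represented by $c_t\Psi_1$. Here $c_t\in(\M_t^w)'$ is bounded, $w$ lies between $I_{A_2}$ and $I_{A_1}$, and $c_t\Omega\to\Phi:=\Psi_2\cdots\Psi_r$ by the induction hypothesis. By Step 1 and Lemma~\ref{lem:act}, $c_t\Psi_1\to\Psi_1\cdot\Phi$ weakly. By \eqref{eq:cluster} and (b),
\[
 \|c_t\Psi_1\|\to\|\Psi_1\|\|\Phi\|=\|\Psi_1\cdot\Phi\| ,
\]
so the convergence holds in norm.

By (a) and (c), these tensor products and the vacuum are total in $\Gamma^+(\Bs^+)$. Hence $\W^+$ is defined on that space and is given there by the product map.

\emph{Step 4: surjectivity.} Let $\mathscr G=\W^+\Gamma^+(\Bs^+)$, a closed subspace. Fix a cell $A$ and a point in each of its squares, and let $p_B$ be the sum of the points belonging to $B$. Put $p\wedge q=p^1q^0-p^0q^1$, which is positive exactly when $v(p)>v(q)$. For an ordered partition of $A$ define
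\[
 \operatorname{ar}(\mathbf A)=\sum_{i<j}p_{A_i}\wedge p_{A_j}.
\]
This is twice the signed area between the polygon with edges $p_{A_i}$ and its chord. We show that $\F_{A_1}\cdots\F_{A_r}\subset\mathscr G$, by downward induction on $\operatorname{ar}(\mathbf A)$ over the finitely many ordered partitions.

Suppose first that $I_{A_i}<I_{A_{i+1}}$ for some $i$. Then $\F_{A_i}\cdot\F_{A_{i+1}}\subset\F_{A_i\cup A_{i+1}}$. Merging the two blocks removes a negative term from $\operatorname{ar}(\mathbf A)$, so the induction hypothesis applies.

Otherwise $\mathbf A$ is decreasing, and we decompose each factor by \eqref{eq:split}. The term $\Bs_{A_1}\cdots\Bs_{A_r}$ lies in $\mathscr G$ by Step 3. Every other term belongs to a partition in which a block has been split into two decreasing parts. This adds a positive term to $\operatorname{ar}(\mathbf A)$, so the induction hypothesis applies again.

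Taking $r=1$ gives $\F_A\subset\mathscr G$, and (a) gives $\mathscr G=\F$. By \eqref{eq:max}, $\K^+=\Bs^+$. Together with the incoming version, this proves (i).

\emph{Step 5: parts (ii) and (iii).} If $T^2=1$, then $\pi\mapsto T_\pi$ is a unitary representation and $\Sigma_nT_\pi=\Sigma_n$. By Lemma~\ref{lem:exch} and \eqref{eq:generic}, each $\F_n$ is then spanned by words of decreasing velocities, and also by words of increasing velocities. So $\K^\pm=\h$ by \eqref{eq:max}.

If $T^2\neq1$, Lemma~\ref{lem:exch} shows that $T$ exchanges the two velocity orderings in $\h\otimes\h$. So there is a $\Phi$ of definite ordering with $(1-T^2)\Phi\ne0$. The class $\Psi\in\F_2$ of $(1-T)\Phi$ satisfies $\mu_{1,1}^*\Psi=(1-T^2)\Phi$, which has the same ordering as $\Phi$. Hence $\Psi$ is a nonzero element of $\Bs_2^+$ or of $\Bs_2^-$. As noted before \eqref{eq:generic}, there are no mass eigenvectors of degree $n\ge2$. This proves (ii).

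Finally, for $n$-particle vectors $\Phi^\pm\in\Gamma^\pm(\h)$ we have $\la\W^+\Phi^+,\W^-\Phi^-\ra=\la\Phi^+,\Sigma_n\Phi^-\ra$. By Lemma~\ref{lem:exch}, only $\pi=\rho_n$ contributes.
\end{proof}

For a normalized incoming pair $\Phi$, the theorem says that the two particles scatter elastically with probability $\|T\Phi\|^2$. With the remaining probability they fuse into one outgoing cluster.

\subsection{Grosse--Lechner Models of Arbitrary Mass}

\begin{Cor}
Let $m\ge0$ and $d\ge3$, or $m>0$ and $d=2$. For every admissible $Q$, the BLS deformation of the free scalar field of mass $m$ is Wigner-complete. Its $n$-particle scattering matrix is
\[
 \mathbb S_Q=F_{\rho_n}\prod_{i<j}e^{2iP_i\cdot QP_j},
\]
where $F_{\rho_n}$ reverses the order of the tensor factors. The same formula holds, with $\K^\pm=\h$, for generalized free fields satisfying (T1), and their deformations are asymptotically complete.
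\end{Cor}

\begin{proof}
Apply Theorem~\ref{thm:fock} with $T=F$, then Theorem~\ref{thm:ac} and \eqref{eq:smatrix}. By skewness of $Q$ we have $S_Q^*F_{\rho_n}=F_{\rho_n}S_Q$.
\end{proof}

\section{Conclusions}

The effect of a BLS deformation on scattering does not depend on the mass spectrum. Formula \eqref{eq:main} and the stability of asymptotic completeness follow from the defining properties of a wedge-local theory alone. For twisted Fock space models we obtained a full description of the Hilbert space by scattering states. It settles the massless Grosse--Lechner models, and it treats the wedge-local factorizing models without reference to local observables. It also shows that a non-unitary twist signals fusion into clusters.

Completeness is not automatic, even when clusters are admitted. In the even subtheory of a massive free field, a ballistic vector would be ballistic for the full field. It would then lie in the one-particle space, which is odd, so there is none.

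The main question not answered here is whether the scattering state approximants of arbitrary Wigner particles converge in every wedge-local theory. For massive particles embedded in the continuum, the published constructions need additional regularity even in local theories, see e.g.\ \cite{Dy05}. By Theorem~\ref{thm:main}, the answer is the same for a theory and for all of its BLS deformations.

\end{document}
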